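\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem \ref{closure}}
\newtheorem*{thmB}{Theorem \ref{kedlaya}}
\newtheorem*{thmC}{Theorem \ref{supports}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\PP}{\mathscr P}
\newcommand{\Sc}{\mathscr S}
\newcommand{\FF}{\mathscr F}
\newcommand{\BB}{\mathcal B}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\In}{\operatorname{In}}
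\newcommand{\e}{\varepsilon}
\newcommand{\Zp}{\Z[1/p]}
\newcommand{\Kx}{\K(\!(x)\!)}

\begin{document}

\title[Algebraic generalized series in several variables]{Algebraic generalized series in several variables in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generalized series in several variables are algebraic over the field of rational functions, or over the field of formal power series, in positive characteristic. The order on the exponents is arbitrary. We first give a basis of the algebraic closure over the field of algebraic Puiseux series supported in a translated rational cone. From it we deduce the extension of Christol's theorem conjectured by Kedlaya: over a finite field, a generalized series in several variables is algebraic over the rational functions if and only if its coefficients are produced by a finite automaton. We also characterize the supports of these algebraic series over any field of positive characteristic.
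\end{abstract}

\keywords{generalized power series, algebraic closure, rational cones, finite automata, Cartier operators}

\maketitle

\tableofcontents

\section{Introduction}

Given a series in several variables with rational exponents, over a field of characteristic $p>0$, we want to read on its coefficients whether it is algebraic. We do this when the base is the field of rational functions or the field of formal power series. We start from what is known in one variable.

By a theorem of Christol \cite{Ch}, a power series with coefficients in $\F_q$ is algebraic over $\F_q(x)$ exactly when a finite automaton computes its $k$-th coefficient from the base $p$ digits of $k$. But Puiseux series do not account for all algebraic elements. As observed by Abhyankar \cite{Ab}, the polynomial $T^p-T-x^{-1}$ has the root
$$x^{-1/p}+x^{-1/p^2}+x^{-1/p^3}+\cdots.$$
One has to allow \emph{generalized series}, that is, series with rational exponents and well-ordered support. Kedlaya \cite{Ke2} proved that Christol's theorem remains true for them, the automaton now reading digits on both sides of the radix point. He also described the algebraic closures of $\K(x)$ and $\Kx$ over larger coefficient fields \cite{Ke1,Ke3}. In \cite{Ke2} he conjectured that his theorem extends to several variables. To our knowledge this conjecture has remained open.

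From now on $x=(x_1,\ldots,x_n)$. When $n\geq2$ a field of generalized series depends on the choice of an order $\preceq$ on $\Q^n$, and so do the roots of a polynomial. Take for instance
\begin{equation}\label{ex_intro}
T^p-T-\frac{1}{x_1(1-x_2)}.
\end{equation}
If exponents are compared by means of positive, $\Q$-linearly independent weights $\omega_1,\omega_2$, one root is
$$\sum_{0\leq k<\omega_1/\omega_2}\ \sum_{j\geq1}\left(\frac{x_2^k}{x_1}\right)^{1/p^j}-\sum_{k>\omega_1/\omega_2}\ \sum_{j\geq0}\left(\frac{x_2^k}{x_1}\right)^{p^j}.$$
For the lexicographic order one root is
$$\sum_{k\geq0}\ \sum_{j\geq1}\left(\frac{x_2^k}{x_1}\right)^{1/p^j}.$$
Two difficulties are already visible. To solve an Artin--Schreier equation one must cut a series along a hyperplane which may be irrational, and an automaton cannot test on which side of such a hyperplane a point lies. Moreover the support may accumulate on a whole half-line, while in one variable its closure is countable.

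Earlier work in several variables goes in two directions. For ordinary power series, Christol's theorem was extended by Salon \cite{Sal}, and to infinite coefficient fields by Sharif and Woodcock \cite{SW} and Harase \cite{Ha}. For generalized series, Saavedra \cite{Saa} and Aroca, Decaup and Rond \cite{ADR} constructed algebraically closed fields containing the power series in characteristic $p$, following the characteristic zero results of McDonald \cite{McD} and of Aroca and Rond \cite{AR}. These fields are defined by conditions on the support, and they are larger than the algebraic closure.

Our first result describes the algebraic closure itself. Here $\Kx$ is the fraction field of $\K[[x]]$, and an order is positive if the exponents of $x_1,\ldots,x_n$ are $\succ0$.

\begin{thmA}
Let $\K$ be algebraically closed of characteristic $p$. Let $F=\K(x)$ with $\preceq$ arbitrary, or $F=\Kx$ with $\preceq$ positive. Let $\PP$ be the field of Puiseux series that are algebraic over $F$ and supported in a translate of a $\preceq$-non-negative rational cone. Then there is a set $\BB\subset\PP$ of series with negative exponents such that the series
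$$\sum_{0<j_1<\cdots<j_l}b_1^{1/p^{j_1}}\cdots b_l^{1/p^{j_l}}\qquad(l\geq0,\ b_1,\ldots,b_l\in\BB)$$
form a basis of the algebraic closure of $F$ over $\PP$.
\end{thmA}

This leads to a necessary and sufficient condition for algebraicity in terms of coefficients, valid for both base fields (Theorem \ref{criterion}). For rational functions over a finite field it becomes our second result, which proves Kedlaya's conjecture.

\begin{thmB}
Let $q$ be a power of $p$ and let $\preceq$ be any order on $\Q^n$. Let $\xi=\sum\xi_\alpha x^\alpha$ be a series with coefficients in $\F_q$ and well-ordered support. Then $\xi$ is algebraic over $\F_q(x)$ if and only if there is an integer $m\geq1$ such that $m\Supp(\xi)\subset\Zp^n$ and the function $\alpha\mapsto\xi_{\alpha/m}$ on $\Zp^n$ is $p$-automatic.
\end{thmB}

Since the order is arbitrary, this contains the case of supports that are well partially ordered for the product order (Corollary \ref{wpo}). There is also a version over every perfect field (Theorem \ref{recognizable}). It gives our last result.

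\begin{thmC}
Let $\K$ be any field of characteristic $p$ and let $\preceq$ be any order on $\Q^n$. A well-ordered set $S\subset\Q^n$ is the support of a series algebraic over $\K(x)$ if and only if $mS$ is a $p$-automatic subset of $\Zp^n$ for some integer $m\geq1$.
\end{thmC}

The automaticity of the support was proved by Derksen \cite{De} for linear recurrence sequences, by Adamczewski and Bell \cite{AB} for power series in several variables, and by Kedlaya \cite{Ke3} for generalized series in one variable.

Both difficulties above are overcome with the idea of \cite{AR}. There, each order is given its field of Puiseux series supported in translated non-negative rational cones, and an algebraic series is studied through its initial forms along the boundary of the cone, which are again algebraic. In characteristic $p$ this field is no longer algebraically closed, but it is still Henselian, and the cone does two things for us. It replaces the cut along an irrational hyperplane by finitely many rational layers (Proposition \ref{truncation}). It also bounds the divisibility by $p$ of the negative exponents, so that the infinite sums of Theorem \ref{closure} become finite on each coset of $\Z^n$ (Proposition \ref{lattice_part}).

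The other ingredients are borrowed as follows. The reduction to towers of Artin--Schreier extensions is the one used by Kedlaya \cite{Ke1,Ke2}. Iterated sums like those of Theorem \ref{closure} are familiar in one variable; compare the nilpotent Artin--Schreier theory of Abrashkin \cite{Abr} and the work of Roques on Mahler equations \cite{Ro}. The use of Cartier operators goes back to \cite{Ch}, and the last section relies on the method of \cite{De}.

Section \ref{sec_cones} collects what we need about cones. Section \ref{sec_puiseux} studies the field $\PP$, and Section \ref{sec_closure} proves Theorem \ref{closure}. The criterion of algebraicity occupies Section \ref{sec_slices}. It is translated into the language of automata in Section \ref{sec_automata} and applied to supports in Section \ref{sec_supports}.

\section{Orders and cones}\label{sec_cones}

An \textbf{order} on $\Q^n$ is a total order $\preceq$ compatible with addition. It is then preserved by multiplication by positive rationals. It is \textbf{positive} if the vectors of the canonical basis are $\succ0$. We fix an order. A subset of $\Q^n$ is \textbf{negative} if all its elements are $\prec0$.

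A \textbf{rational cone} is the set $\sigma$ of all combinations, with coefficients in $\Q_{\geq0}$, of finitely many vectors of $\Q^n$. By the Minkowski--Weyl theorem we can write
\begin{equation}\label{forms}
\sigma=\{\alpha\in\Q^n\mid \ell_1(\alpha)\geq0,\ldots,\ell_s(\alpha)\geq0\},
\end{equation}
where the $\ell_i$ are linear forms with integer coefficients. The cone is \textbf{non-negative} if all its elements are $\succeq0$. It is enough to check this on generators.

\begin{definition}
A set $S\subset\Q^n$ is \textbf{conic} if
$$S\subset\frac1M\Z^n\cap(\gamma+\sigma)$$
for some integer $M\geq1$, some $\gamma\in\Q^n$ and some non-negative rational cone $\sigma$.
\end{definition}

Subsets, translates and positive rational multiples of conic sets are conic. So are the sum and the union of two conic sets. Indeed, if $\gamma_1\preceq\gamma_2$ and $\sigma$ is generated by $\sigma_1$, $\sigma_2$ and $\gamma_2-\gamma_1$, then $\gamma_1+\sigma$ contains both $\gamma_1+\sigma_1$ and $\gamma_2+\sigma_2$.

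\begin{lemma}\label{dickson}
A nonempty conic set $S$ has a least element $\beta$, and $S-\beta$ lies in a non-negative rational cone. In particular conic sets are well ordered.
\end{lemma}

\begin{proof}
Take $M,\gamma,\sigma$ as in the definition and write $\sigma$ as in \eqref{forms}. The vectors $M(\ell_1(\alpha),\ldots,\ell_s(\alpha))$, for $\alpha\in S$, have integer coordinates that are bounded from below. By Dickson's lemma there are $\beta_1,\ldots,\beta_k\in S$ with $S\subset\bigcup_i(\beta_i+\sigma)$. Let $\beta$ be the least of the $\beta_i$. Then $S-\beta$ lies in the cone generated by $\sigma$ and the $\beta_i-\beta$.
\end{proof}

\begin{lemma}\label{divisibility}
If $S$ is conic and negative, then $S\cap t\Z^n=\emptyset$ for every large enough rational number $t$.
\end{lemma}

\begin{proof}
With the same notation, there is a constant $C$ such that $\ell_i\geq-C$ on $S$ for all $i$. Suppose that $tk\in S$ with $t>0$ and $k\in\Z^n$. Then $k\prec0$, so $k\notin\sigma$, so $\ell_i(k)\leq-1$ for some $i$. Hence $t\leq C$.
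\end{proof}

\begin{remark}
Lemma \ref{divisibility} fails for well-ordered sets. Order $\Q^2$ by means of $\omega=(1,\sqrt2)$ and choose $\alpha_j\in p^j\Z^2$ with $-1/j<\omega\cdot\alpha_j<-1/(j+1)$. The $\alpha_j$ form a negative well-ordered set which meets every $p^j\Z^2$.
\end{remark}

\begin{lemma}\label{summable}
Let $S$ be negative and well ordered. Then $\bigcup_{j\geq1}p^{-j}S$ is well ordered, and each of its elements belongs to finitely many of the sets $p^{-j}S$.
\end{lemma}

\begin{proof}
Otherwise there are distinct pairs $(j_i,\alpha_i)\in\Z_{>0}\times S$ such that the sequence $p^{-j_i}\alpha_i$ is non-increasing. Passing to a subsequence, we may assume that $(j_i)$ and $(\alpha_i)$ are both non-decreasing. As $\alpha_i\prec0$, the sequence $p^{-j_i}\alpha_i$ is then strictly increasing, a contradiction.
\end{proof}

\section{Algebraic Puiseux series}\label{sec_puiseux}

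Let $\K$ be a perfect field of characteristic $p$. We denote by $\HH$ the field of \textbf{generalized series} $\xi=\sum_{\alpha\in\Q^n}\xi_\alpha x^\alpha$, with $\xi_\alpha\in\K$, whose support
$$\Supp(\xi)=\{\alpha\mid\xi_\alpha\neq0\}$$
is well ordered. It is valued by $\xi\mapsto\min\Supp(\xi)$, and it is algebraically closed when $\K$ is \cite{ML}. The series supported in $\Z^n$ form the subfield $\LL$ of \textbf{Laurent series}. For $S\subset\Q^n$ we set $\xi_{|S}=\sum_{\alpha\in S}\xi_\alpha x^\alpha$.

We treat two situations at once:
\begin{itemize}
\item[(G)] $R=\K[x]$ and the order is arbitrary;
\item[(L)] $R=\K[[x]]$, the order is positive and $\K$ is algebraically closed.
\end{itemize}
In both cases $F\subset\LL$ is the fraction field of $R$, and \textbf{algebraic} means algebraic over $F$. For $t\in\Q_{>0}$ the map $\xi\mapsto\xi(x^t)=\sum\xi_\alpha x^{t\alpha}$ is an automorphism of $\HH$. When $t$ is an integer it sends $F$ onto a subfield over which $F$ is finite. So, for every $t$, the series $\xi(x^t)$ is algebraic if and only if $\xi$ is.

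Let $D=\{0,\ldots,p-1\}^n$ be the set of \textbf{digits}. For $r\in D$ the \textbf{Cartier operator} $\Lambda_r:\LL\to\LL$ is
$$\Lambda_r(f)=\sum_{k\in\Z^n}f_{pk+r}^{1/p}\,x^k.$$
It is additive and $\Lambda_r(g^pf)=g\Lambda_r(f)$. The identity
\begin{equation}\label{pbasis}
f=\sum_{r\in D}x^r\Lambda_r(f)^p
\end{equation}
expresses $f$ in the basis $(x^r)_{r\in D}$ of $\LL$ over $\LL^p$. The next lemma is the usual argument behind Christol's theorem (see \cite{SW,Ha}).

\begin{lemma}\label{cartier}
\begin{enumerate}
\item[i)] Every finite extension $E\subset\LL$ of $F$ is stable under the $\Lambda_r$.
\item[ii)] Let $V$ be the $F$-span of $f_1,\ldots,f_k\in\LL$, and assume that all the $\Lambda_r(f_i)$ lie in $V$. Then $f^p\in V$ for every $f\in V$.
\end{enumerate}
In particular a Laurent series is algebraic if and only if it lies in a finite dimensional $F$-subspace of $\LL$ stable under the $\Lambda_r$.
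\end{lemma}

\begin{proof}
The $\Lambda_r$ preserve $R$, hence also $F$, because $a/b=ab^{p-1}/b^p$. So $[F:F^p]=p^n$. Since $[E:F]=[E^p:F^p]$ is finite, $[E:E^p]=p^n$ as well. The $x^r$ are independent over $E^p$, so they form a basis of $E$ over $E^p$. Comparing with \eqref{pbasis} gives i).

Let $V'$ be the $F$-span of the $p$-th powers of the elements of $V$. Then $\dim V'\leq\dim V$, and $V\subset V'$ by \eqref{pbasis}. So $V=V'$, which is ii). In that case $f,f^p,f^{p^2},\ldots$ are linearly dependent over $F$ for each $f\in V$, and $f$ is algebraic.
\end{proof}

\emph{In the rest of this section and in the next one, $\K$ is algebraically closed.} Following \cite{AR}, we consider the ring
$$\Sc=\{\xi\in\HH\mid\Supp(\xi)\text{ is conic}\},$$
which contains $R$. The following fact is an instance of the results of Rayner \cite{Ra}. We include the short proof.

\begin{lemma}\label{hensel}
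The ring $\Sc$ is a perfect Henselian valued field, with value group $\Q^n$ and residue field $\K$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a non-negative rational cone. The monoid $\sigma\cap\frac1M\Z^n$ is finitely generated and has no invertible element except $0$. So the series supported in it form a complete local ring with residue field $\K$. These rings form a directed system with local inclusions, and their union $\mathcal O$ is a Henselian local ring. By Lemma \ref{dickson}, every nonzero element of $\Sc$ is the product of a monomial and a unit of $\mathcal O$. Thus $\Sc$ is a field with valuation ring $\mathcal O$. It is perfect because $p^{-1}S$ is conic when $S$ is.
\end{proof}

\begin{definition}
We denote by $\PP$ the field of algebraic elements of $\Sc$, and by $\PP^-$ the set of elements of $\PP$ with negative support.
\end{definition}

The field $\PP$ contains $F$ and all monomials. It is algebraically closed in $\Sc$, so it is also perfect and Henselian, with value group $\Q^n$ and residue field $\K$.

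The next lemma follows the treatment of initial forms in \cite{AR}.

\begin{lemma}\label{layers}
Let $f\in\PP$ and let $\ell$ be a linear form with integer coefficients which is bounded from below on $\Supp(f)$. In case \emph{(L)} assume that these coefficients are non-negative. Then $f_{|\{\ell=c\}}\in\PP$ for every $c\in\Q$.
\end{lemma}

\begin{proof}
The elements of $\Sc$ on whose support $\ell$ is bounded from below form a ring containing $R$. For $g\neq0$ in this ring, $\ell$ has a minimum $\nu(g)$ on $\Supp(g)$, since the denominators are bounded. Put $\In(g)=g_{|\{\ell=\nu(g)\}}$. As $\HH$ is a domain, $\In(gg')=\In(g)\In(g')$.

Let $f\neq0$ and let $\sum a_if^i=0$ be a nontrivial relation with $a_i\in R$. Taking the terms on which $\ell$ is smallest gives
$$\sum_{i\in I}\In(a_i)\In(f)^i=0,$$
where $I$ is the set of indices with $a_i\neq0$ for which $\nu(a_if^i)$ is minimal. The $\In(a_i)$ are nonzero elements of $R$, so $\In(f)\in\PP$. We now repeat the argument with $f-\In(f)$. Only finitely many values of $\ell$ on $\Supp(f)$ are $\leq c$, so we reach the layer $\{\ell=c\}$ after finitely many steps.
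\end{proof}

We can now cut an algebraic series at any place, whatever the order. Truncation in fields of generalized series is studied from a general point of view in \cite{FKK}. Here the cone gives a direct argument.

\begin{proposition}\label{truncation}
For $f\in\PP$ and $\beta\in\Q^n$, the truncation $f_{\prec\beta}=\sum_{\alpha\prec\beta}f_\alpha x^\alpha$ belongs to $\PP$.
\end{proposition}

\begin{proof}
We argue by induction on the dimension of the affine span of $\Supp(f)$. If all the exponents of $f$ are $\prec\beta$ there is nothing to prove. Otherwise we may replace $\beta$ by the least exponent of $f$ which is $\succeq\beta$. After dividing by $x^\beta$ we may thus assume that $\beta=0\in\Supp(f)$.

Let $\sigma$ be a non-negative rational cone a translate of which contains $\Supp(f)$. In case (L) we enlarge $\sigma$ so that it contains the canonical basis. Write $\sigma$ as in \eqref{forms}. Each $\ell_i$ then satisfies the hypotheses of Lemma \ref{layers}. Let $f^{(0)}=f$, and let $f^{(i)}$ be the restriction of $f^{(i-1)}$ to $\{\ell_i\geq0\}$. Then
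$$f=f^{(s)}+\sum_{i=1}^s\ \sum_{c<0}f^{(i-1)}_{|\{\ell_i=c\}},$$
and the sum is finite. By Lemma \ref{layers} and induction on $i$, all the $f^{(i)}$ and all the terms of this sum lie in $\PP$.

The series $f^{(s)}$ is supported in $\sigma$, so its truncation at $0$ vanishes. Each of the other terms is supported in the intersection of $\Supp(f)$ with a hyperplane not containing $0$. Since $0\in\Supp(f)$, this intersection is empty or has an affine span of smaller dimension. The truncations of these terms therefore lie in $\PP$.
\end{proof}

For $t\in\Q_{>0}$ and $\xi\in\HH$ we write $\pi_t(\xi)=\xi_{|t\Z^n}$.

\begin{lemma}\label{projection}
We have $\pi_t(\PP)\subset\PP$ for every $t\in\Q_{>0}$.
\end{lemma}

\begin{proof}
Let $f\in\PP$. After rescaling the exponents we may assume that $f\in\LL$ and that $t=p^eu$ is an integer, with $u$ prime to $p$. Then $\pi_t=\pi_{p^e}\circ\pi_u$. The series $\pi_u(f)$ is the average of the $f(\zeta_1x_1,\ldots,\zeta_nx_n)$, where the $\zeta_i$ run over the $u$-th roots of unity. These substitutions are automorphisms of $\LL$ preserving $F$, so $\pi_u(f)$ is algebraic. Finally $\pi_{p^e}(g)=(\Lambda_0^e\,g)^{p^e}$ is algebraic for every algebraic $g\in\LL$, by Lemma \ref{cartier}.
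\end{proof}

\section{The algebraic closure}\label{sec_closure}

We set $\wp(y)=y^p-y$. This map is $\F_p$-linear with kernel $\F_p$.

\begin{lemma}\label{negative_rep}
We have $\PP=\PP^-+\wp(\PP)$.
\end{lemma}

\begin{proof}
Let $c\in\PP$. By Proposition \ref{truncation}, $c_{\prec0}\in\PP^-$, and $c-c_{\prec0}$ lies in the valuation ring of $\PP$. The reduction of $T^p-T-(c-c_{\prec0})$ has a simple root in $\K$, which lifts to $\PP$ by Hensel's lemma.
\end{proof}

We can therefore fix a set $\BB\subset\PP^-$ whose classes form a basis of the $\F_p$-vector space $\PP/\wp(\PP)$.

If $b\in\HH$ has negative support, then by Lemma \ref{summable} the sum $\sum_{j\geq1}b^{1/p^j}$ is an element of $\HH$. It has negative support, and its image under $\wp$ is $b$.

\begin{definition}
To each finite word $w$ in the alphabet $\BB$ we attach an \textbf{iterated sum} $\langle w\rangle\in\HH$. For the empty word $\langle\emptyset\rangle=1$, and for $b\in\BB$
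$$\langle b,w\rangle=\sum_{j\geq1}\big(b\,\langle w\rangle\big)^{1/p^j}.$$
\end{definition}

Unfolding the recursion gives the formula of the introduction for $\langle b_1,\ldots,b_l\rangle$. We have
\begin{equation}\label{AS}
\wp(\langle\emptyset\rangle)=0,\qquad\wp(\langle b,w\rangle)=b\,\langle w\rangle,
\end{equation}
so the iterated sums are algebraic. We will also use the identity
\begin{equation}\label{leibniz}
\wp(gy)=\wp(g)\,y+g^p\,\wp(y).
\end{equation}

\begin{lemma}\label{triangular}
Every finite Galois extension $E$ of $\PP$ has a basis $y_1,\ldots,y_d$ such that $\wp(y_i)\in\PP y_1+\cdots+\PP y_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
Since $\PP$ is Henselian, Ostrowski's lemma says that $[E:\PP]$ is the product of the ramification index, the residue degree and a power of $p$ (see \cite[Section 3.3]{EP}). The first two factors are $1$, because $\Q^n$ is divisible and $\K$ is algebraically closed. So the Galois group is a $p$-group, and $E$ is reached by a tower of Artin--Schreier extensions.

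We argue by induction along this tower, starting with the basis $y_1=1$ of $\PP$. Let $E'$ have a basis $(y_i)$ of the required kind, and let $E'(\theta)$ have degree $p$ over $E'$, with $\theta^p=\theta+c$ and $c\in E'$. Order the basis $\theta^ey_i$, $0\leq e<p$, first by $e$ and then by $i$. We have
$$(\theta^ey_i)^p=(\theta+c)^ey_i^p\in\theta^ey_i^p+\sum_{e'<e}\theta^{e'}E'.$$
So $\wp(\theta^ey_i)$ is a combination of earlier basis elements.
\end{proof}

\begin{theorem}\label{closure}
Let $\K$ be algebraically closed, and assume \emph{(G)} or \emph{(L)}. The iterated sums $\langle w\rangle$, where $w$ runs over the finite words in $\BB$, form a basis over $\PP$ of the algebraic closure of $F$ in $\HH$.
\end{theorem}

\begin{proof}
Let $U$ be the $\PP$-span of the iterated sums. We first show that $U\subset\wp(U)$. It is enough to treat an element $c\langle w\rangle$ with $c\in\PP$, and we use induction on the length of $w$. Write $c=\sum_bn_bb+\wp(g)$, a finite sum with $b\in\BB$, $n_b\in\F_p$ and $g\in\PP$. By \eqref{AS} and \eqref{leibniz},
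$$c\langle w\rangle=\wp\Big(\sum_bn_b\langle b,w\rangle+g\langle w\rangle\Big)-g^p\,\wp(\langle w\rangle).$$
The last term is zero if $w$ is empty. Otherwise it is a multiple of a shorter iterated sum, and it lies in $\wp(U)$ by induction.

As $\F_p\subset U$, it follows that every $y\in\HH$ with $\wp(y)\in U$ belongs to $U$. By Lemma \ref{triangular} and induction on $i$, the space $U$ contains every finite Galois extension of $\PP$ inside $\HH$. Since $\PP$ is perfect and $\HH$ is algebraically closed, $U$ is the algebraic closure of $\PP$, hence of $F$.

It remains to prove independence. Suppose that $\sum_wc_w\langle w\rangle=0$ is a nontrivial relation. Choose it so that the largest length $l$ of a word occurring in it is minimal, and then so that the number of words of length $l$ occurring in it is minimal. Clearly $l\geq1$. We may assume that $c_{(b_0,u)}=1$ for some word $(b_0,u)$ of length $l$. Applying $\wp$ gives
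$$\sum_w\Big(\wp(c_w)+\sum_{b\in\BB}c_{(b,w)}^p\,b\Big)\langle w\rangle=0.$$
This relation involves no word longer than $l$, and fewer words of length $l$. So all its coefficients vanish. For the words of length $l$ this gives $c_w\in\F_p$. For the word $u$ it then gives $\sum_bc_{(b,u)}b\in\wp(\PP)$. This contradicts the choice of $\BB$.
\end{proof}

\section{A criterion of algebraicity}\label{sec_slices}

The main point of this section is that the terms of an algebraic series whose exponents lie in a coset of $\Z^n$ form an algebraic series.

\begin{proposition}\label{lattice_part}
Let $\K$ be algebraically closed. If $\xi\in\HH$ is algebraic, then $\pi_t(\xi)\in\PP$ for every $t\in\Q_{>0}$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of $\xi\in\HH$ such that $\pi_t(\xi)\in\PP$ for all $t$. It is an additive group containing $1$. Let $\xi\in\mathcal A$, $c\in\PP$ and $t\in\Q_{>0}$. Choose $t'$ such that $t'\Z^n$ contains $t\Z^n$ and $\Supp(c)$. Then
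$$\pi_t(c\xi)=\pi_t\big(c\,\pi_{t'}(\xi)\big),$$
which lies in $\PP$ by Lemma \ref{projection}. So $\mathcal A$ is a $\PP$-vector space.

Now let $b\in\mathcal A$ have negative support. We have
$$\pi_t\Big(\sum_{j\geq1}b^{1/p^j}\Big)=\sum_{j\geq1}\pi_{p^jt}(b)^{1/p^j}.$$
Each term on the right lies in $\PP$. Moreover $\pi_{p^jt}(b)=\pi_{p^jt}(\pi_t(b))$, and the support of $\pi_t(b)$ is conic and negative. By Lemma \ref{divisibility} only finitely many terms are nonzero. Hence $\sum_{j\geq1}b^{1/p^j}\in\mathcal A$.

By induction on the length, $\mathcal A$ contains all the iterated sums. We conclude with Theorem \ref{closure}.
\end{proof}

We return to a perfect field $\K$, in either of the situations (G) and (L). For $\alpha\in\Q^n$ the \textbf{slice} of $\xi$ at $\alpha$ is the Laurent series
$$\xi^{[\alpha]}=\sum_{k\in\Z^n}\xi_{\alpha+k}\,x^k=\pi_1(x^{-\alpha}\xi).$$
The map $\xi\mapsto\xi^{[\alpha]}$ is $\LL$-linear.

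\begin{corollary}\label{slices}
Let $\xi\in\HH$ be algebraic. Then all its slices are algebraic, and $m\Supp(\xi)\subset\Zp^n$ for some integer $m\geq1$.
\end{corollary}

\begin{proof}
In case (G), replacing $\K$ by its algebraic closure does not change which series are algebraic. So we may assume that $\K$ is algebraically closed. The first claim is Proposition \ref{lattice_part} applied to $x^{-\alpha}\xi$. By Theorem \ref{closure}, $\xi$ is built from finitely many elements of $\PP$, and the second claim holds with $m$ a common denominator of their exponents.
\end{proof}

Replacing $\xi$ by $\xi(x^m)$, we only have to study series with exponents in $\Zp^n$. Let
$$\Delta=\Zp^n\cap[0,1)^n.$$
Each element of $\Delta$ is of the form $r_1/p+\cdots+r_j/p^j$ with $r_i\in D$, and it can be written in a unique way as $(\delta+r)/p$ with $\delta\in\Delta$ and $r\in D$.

Let $\FF$ be the set of formal sums $\eta=\sum_{\alpha\in\Zp^n}\eta_\alpha x^\alpha$ all of whose slices belong to $\LL$. Their supports need not be well ordered. Such a sum is determined by its slices at the points of $\Delta$, and $\FF$ is an $\LL$-vector space under slicewise multiplication. We put $\eta^p=\sum\eta_\alpha^px^{p\alpha}$. Then
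\begin{equation}\label{frob_slices}
(\eta^p)^{[\delta]}=\sum_{r\in D}x^r\big(\eta^{[(\delta+r)/p]}\big)^p\qquad(\delta\in\Delta).
\end{equation}
So this Frobenius map is an additive endomorphism of $\FF$, and $(f\eta)^p=f^p\eta^p$ for $f\in\LL$. On $\HH\cap\FF$ these operations agree with those of $\HH$. We will use the following immediate consequence:
\begin{itemize}
\item[$(*)$] if $\eta\in\HH$ lies in a finite dimensional $F$-subspace of $\FF$ which is stable under Frobenius, then $\eta$ is algebraic.
\end{itemize}
On vectors, the operators $\Lambda_r$, the slices and the $p$-th powers and roots are taken coordinatewise.

\begin{theorem}\label{criterion}
Assume \emph{(G)} or \emph{(L)}, and let $\eta\in\HH$ have its support in $\Zp^n$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $\eta$ is algebraic over $F$.
\item[ii)] There are a finite dimensional $F$-subspace $V\subset\LL$ stable under the $\Lambda_r$, an integer $d\geq1$, a vector $v\in V^d$ and a matrix $B\in\operatorname{Mat}_d(F)$ with the following property. Setting $\Phi_r(u)=\Lambda_r(Bu)$, for all $j\geq0$ and $r_1,\ldots,r_j\in D$ the slice of $\eta$ at $r_1/p+\cdots+r_j/p^j$ is the first coordinate of
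$$\Phi_{r_1}\Phi_{r_2}\cdots\Phi_{r_j}(v).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i), with $\eta\neq0$. Let $y=(y_1,\ldots,y_d)$ be a basis of $F(\eta)$ over $F$ with $y_1=\eta$. There is a matrix $B$ over $F$ such that $y^p=By$. Taking slices at $\delta\in\Delta$ and comparing \eqref{frob_slices} with \eqref{pbasis}, we obtain
$$y^{[(\delta+r)/p]}=\Lambda_r\big(By^{[\delta]}\big).$$
Set $v=y^{[0]}$. By Corollary \ref{slices} the coordinates of $v$ generate a finite extension $V\subset\LL$ of $F$. It is stable under the $\Lambda_r$ by Lemma \ref{cartier}. Now ii) follows by induction on $j$.

Assume ii). Define $Y\in\FF^d$ by $Y^{[\delta]}=\Phi_{r_1}\cdots\Phi_{r_j}(v)$, where $r_1,\ldots,r_j$ is the shortest list of digits of $\delta\in\Delta$. Then $Y_1=\eta$, and $Y^{[(\delta+r)/p]}=\Lambda_r(BY^{[\delta]})$ unless $\delta=r=0$. By \eqref{pbasis} and \eqref{frob_slices},
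$$Y^p-BY=v^p-\Phi_0(v)^p.$$
By Lemma \ref{cartier} the space $V$ is stable under Frobenius, so the right-hand side lies in $V^d$. Hence $V+FY_1+\cdots+FY_d$ is stable under Frobenius, and we conclude by $(*)$.
\end{proof}

\begin{example}
Let $n=1$ and $\eta=\sum_{j\geq1}x^{-1/p^j}$. With $y=(\eta,1)$ we get $V=F$, $v=(0,1)$ and
$$B=\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}.$$
The operator $\Phi_0$ fixes $v$. The operator $\Phi_{p-1}$ sends $v$ to $(x^{-1},0)$ and fixes the latter vector. All the other images of these two vectors are zero. This recovers the nonzero slices $\eta^{[1-1/p^j]}=x^{-1}$.
\end{example}

\section{Finite automata}\label{sec_automata}

In this section we are in case (G). Every $\alpha\in\Zp^n$ can be written as
\begin{equation}\label{expansion}
\alpha=\sum_{i=-j}^{h-1}r_ip^i+\e p^h,\qquad j,h\geq0,\quad r_i\in D,\quad\e\in\{0,-1\}^n.
\end{equation}
We call the word $r_{-j}\cdots r_{-1}\bullet r_0\cdots r_{h-1}\,\e$ an \textbf{expansion} of $\alpha$. The symbol $\bullet$ is the radix point, and the last letter records the signs of the coordinates.

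\begin{definition}
A function from $\Zp^n$ to a finite set is \textbf{$p$-automatic} if there is a deterministic finite automaton with output which returns its value at $\alpha$ on reading any expansion of $\alpha$. A subset of $\Zp^n$ is $p$-automatic if its characteristic function is.
\end{definition}

For functions supported in the first orthant this is the usual notion, since neither the direction of reading nor the padding by zeros matters (see \cite[Chapters 5 and 14]{AS}).

An additive endomorphism $\kappa$ of a vector space over a field of characteristic $p$ is \textbf{$p^{-1}$-linear} if $\kappa(a^pu)=a\kappa(u)$ for all scalars $a$ and all vectors $u$.

\begin{definition}
A function $c:\Zp^n\to\K$ is \textbf{$p$-recognizable} if there are a finite dimensional $\K$-vector space $W$, a vector $w\in W$, $p^{-1}$-linear maps $A_r:W\to W$ for $r\in D$, a linear map $J:W\to W$ and linear forms $\lambda_\e$ on $W$ for $\e\in\{0,-1\}^n$, such that
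\begin{equation}\label{representation}
c(\alpha)=\big(\lambda_\e\,A_{r_{h-1}}\cdots A_{r_0}\,J\,A_{r_{-1}}\cdots A_{r_{-j}}\,w\big)^{p^h}
\end{equation}
for every expansion \eqref{expansion} of every $\alpha$.
\end{definition}

\begin{lemma}\label{finite_field}
If $\K$ is finite, $p$-recognizable is the same as $p$-automatic.
\end{lemma}

\begin{proof}
Let $e=[\K:\F_p]$. Given \eqref{representation}, an automaton can store the current vector of the finite set $W$ together with the class modulo $e$ of the number of digits read since the radix point. This is enough to compute $c(\alpha)$.

Conversely, consider an automaton with initial state $s_0$, transitions $s\mapsto s\cdot a$ and output function $o$. Let $W$ have a basis of symbols $[s,i]$, where $s$ is a state and $i\in\Z/e\Z$. Put $w=[s_0,0]$ and
$$A_r[s,i]=[s\cdot r,i+1],\qquad J[s,i]=[s\cdot\bullet,0],\qquad\lambda_\e[s,i]=o(s\cdot\e)^{1/p^i}.$$
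Then \eqref{representation} holds.
\end{proof}

The following contraction property is standard (see \cite{Ch,De}). We state it in a form that will serve twice.

\begin{lemma}\label{contraction}
Let $k$ be a perfect field of characteristic $p$ and let $E=k(y_1,\ldots,y_s)$ be a finitely generated extension. Let $N$ be a finite dimensional $E$-vector space with finitely many $p^{-1}$-linear endomorphisms. Then every finite subset of $N$ lies in a finite dimensional $k$-subspace stable under these endomorphisms.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_d$ be a basis of $N$. Let $k[y]_\ell\subset E$ be the set of values at $y$ of the polynomials of degree at most $\ell$, and let $N_\ell=\sum_ik[y]_\ell\,u_i$. Choose $C$ and a nonzero $g\in k[y]_C$ such that $N_C$ contains $g^2u$ for every $u$ in the given subset, as well as $g\,\kappa(y^eu_i)$ for every given $\kappa$, every $i$ and every $e\in\{0,\ldots,p-1\}^s$.

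For $f\in k[y]_\ell$ we can write $g^{p-2}f=\sum_ey^ef_e^p$ with $f_e\in k[y]_{\ell/p+C}$. Then
$$\kappa(g^{-2}fu_i)=g^{-1}\sum_ef_e\,\kappa(y^eu_i)\in g^{-2}N_{\ell/p+2C}.$$
So $g^{-2}N_{4C}$ is stable, and it contains the given subset.
\end{proof}

\begin{theorem}\label{recognizable}
Let $\K$ be a perfect field of characteristic $p$ and let $\preceq$ be any order on $\Q^n$. A series $\eta\in\HH$ with support in $\Zp^n$ is algebraic over $\K(x)$ if and only if the function $\alpha\mapsto\eta_\alpha$ is $p$-recognizable.
\end{theorem}

\begin{proof}
For $\alpha$ as in \eqref{expansion}, let $\delta=\sum_{i<0}r_ip^i\in\Delta$. By the definition of the Cartier operators,
\begin{equation}\label{coefficient}
\eta_\alpha=\big(\text{coefficient of }x^\e\text{ in }\Lambda_{r_{h-1}}\cdots\Lambda_{r_0}(\eta^{[\delta]})\big)^{p^h}.
\end{equation}

Suppose that $\eta$ is algebraic, and take $V$, $v$ and $\Phi_r$ from Theorem \ref{criterion}. The maps $\Phi_r$ on $V^d$ and $\Lambda_r$ on $V$ are $p^{-1}$-linear over $\K(x)$. By Lemma \ref{contraction} there is a finite dimensional $\K$-subspace $W_1\subset V^d$ containing $v$ and stable under the $\Phi_r$. By the same lemma there is a finite dimensional $\K$-subspace $W_2\subset V$ containing the first coordinate $u_1$ of each $u\in W_1$ and stable under the $\Lambda_r$. On $W=W_1\oplus W_2$ put $w=(v,0)$ and
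$$A_r(u,f)=(\Phi_ru,\Lambda_rf),\qquad J(u,f)=(0,u_1),\qquad\lambda_\e(u,f)=f_\e.$$
Then \eqref{representation} follows from \eqref{coefficient}.

Conversely, suppose that \eqref{representation} holds for $c(\alpha)=\eta_\alpha$. Let $W_1\subset W$ be the span of all the vectors $A_{r_{-1}}\cdots A_{r_{-j}}w$, and let $W_2$ be the span of all the vectors
\begin{equation}\label{generators}
A_{r_{h-1}}\cdots A_{r_0}JA_{r_{-1}}\cdots A_{r_{-j}}w.
\end{equation}
For $u\in W_2$ and $k=\sum_{i=0}^{t-1}s_ip^i+\e p^t\in\Z^n$, with $s_i\in D$, consider the scalar
$$(\lambda_\e A_{s_{t-1}}\cdots A_{s_0}u)^{p^t}.$$
It is $\K$-linear in $u$. If $u$ is the vector \eqref{generators}, then by \eqref{representation} this scalar is the coefficient of $x^k$ in $\Lambda_{r_{h-1}}\cdots\Lambda_{r_0}(\eta^{[\delta]})$. So for every $u\in W_2$ these scalars are the coefficients of a well defined series $f_u\in\LL$, and $\Lambda_r(f_u)=f_{A_ru}$. By Lemma \ref{cartier}, the $F$-span $V$ of the $f_u$ is a finite dimensional space stable under Frobenius.

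Fix a basis $u_1,\ldots,u_d$ of $W_1$. In coordinates the restriction of $A_r$ to $W_1$ is $u\mapsto(M_ru)^{1/p}$ for some matrix $M_r$ over $\K$. For $\delta\in\Delta$ let $g(\delta)\in\K^d$ be the coordinate vector of $A_{r_{-1}}\cdots A_{r_{-j}}w$, computed with the shortest list of digits of $\delta$. Put
$$g=(g_1,\ldots,g_d)=\sum_{\delta\in\Delta}g(\delta)x^\delta\in\FF^d.$$
Comparing slices gives $\eta=\sum_if_{Ju_i}\,g_i$. Moreover $g((\delta+r)/p)^p=M_r\,g(\delta)$ unless $\delta=r=0$, so
$$g^p-\Big(\sum_{r\in D}x^rM_r\Big)g\in\K^d.$$
Hence the finite dimensional $F$-space $V+Vg_1+\cdots+Vg_d$ is stable under Frobenius. It contains $\eta$, which is therefore algebraic by $(*)$.
\end{proof}

We can now prove Kedlaya's conjecture.

\begin{theorem}\label{kedlaya}
Let $\K=\F_q$ and let $\preceq$ be any order on $\Q^n$. A series $\xi\in\HH$ is algebraic over $\F_q(x)$ if and only if there is an integer $m\geq1$ such that $m\Supp(\xi)\subset\Zp^n$ and the function $\alpha\mapsto\xi_{\alpha/m}$ on $\Zp^n$ is $p$-automatic.
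\end{theorem}

\begin{proof}
If $\xi$ is algebraic, Corollary \ref{slices} provides an $m$ satisfying the first condition. For any such $m$, the series $\xi$ is algebraic if and only if $\eta=\xi(x^m)$ is. By Theorem \ref{recognizable} and Lemma \ref{finite_field}, this happens if and only if $\alpha\mapsto\eta_\alpha=\xi_{\alpha/m}$ is $p$-automatic.
\end{proof}

A subset of $\Q^n$ is \textbf{well partially ordered} if, for the product order, it contains no infinite decreasing sequence and no infinite antichain. The series with such a support form a ring which involves no choice of a total order.

\begin{corollary}\label{wpo}
Let $\xi$ be a series over $\F_q$ whose support $S$ is well partially ordered. Then $\xi$ is algebraic over $\F_q(x)$ if and only if there are $m\geq1$ and $b\in\Z^n$ such that $mS+b\subset\Zp_{\geq0}^n$ and the function $\alpha\mapsto\xi_{(\alpha-b)/m}$ is $p$-automatic.
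\end{corollary}

\begin{proof}
A well partially ordered set is well ordered for every positive order, so the ring in question is a subring of $\HH$ for any such order. The coordinates of the points of $S$ are bounded from below. Hence, if $\xi$ is algebraic, Corollary \ref{slices} gives $m$ and $b$ with $mS+b\subset\Zp_{\geq0}^n$. For any such pair we apply Theorem \ref{recognizable} and Lemma \ref{finite_field} to $x^b\xi(x^m)$.
\end{proof}

The next consequence extends the theorem of \cite{SW,Ha} on Hadamard products of power series.

\begin{corollary}
Let $\K$ be any field of characteristic $p$ and let $\preceq$ be any order. If two generalized series $\xi$ and $\xi'$ are algebraic over $\K(x)$, then so is $\sum_\alpha\xi_\alpha\xi'_\alpha x^\alpha$.
\end{corollary}

\begin{proof}
We may assume that $\K$ is perfect and, by Corollary \ref{slices}, that both supports lie in $\Zp^n$. The tensor product of two representations of the form \eqref{representation} represents the product of the two functions. We conclude by Theorem \ref{recognizable}.
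\end{proof}

\section{Supports of algebraic series}\label{sec_supports}

When $\K$ is infinite the coefficients of an algebraic series may take infinitely many values. Their vanishing is nevertheless decided by a finite automaton.

\begin{theorem}\label{supports}
Let $\K$ be any field of characteristic $p$ and let $\preceq$ be any order on $\Q^n$. A well-ordered set $S\subset\Q^n$ is the support of a generalized series algebraic over $\K(x)$ if and only if $mS$ is a $p$-automatic subset of $\Zp^n$ for some integer $m\geq1$.
\end{theorem}

\begin{proof}
If $mS$ is $p$-automatic, then $\sum_{\alpha\in S}x^\alpha$ is algebraic over $\F_p(x)$ by Theorem \ref{kedlaya}.

For the converse we may assume that $\K$ is perfect. By Corollary \ref{slices} it is enough to consider an algebraic series $\eta$ with support in $\Zp^n$. Take a representation \eqref{representation} of its coefficients, with $W=\K^d$ and $A_r(u)=(M_ru)^{1/p}$. Let $E\subset\K$ be the subfield generated over $\F_p$ by the entries of $w$, $J$, the $M_r$ and the $\lambda_\e$.

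To each nonempty suffix $z$ of an expansion we attach a row vector $\mu_z$ with entries in $E$, by the rules
$$\mu_\e=\lambda_\e,\qquad\mu_{\bullet z}=\mu_zJ,\qquad\mu_{rz}=\mu_z^p\,M_r.$$
If $z$ contains $t$ digits, then $\mu_zu$ is the $p^t$-th power of the scalar obtained by applying to $u$, one after the other, the maps indexed by the letters of $z$. In particular, if $z$ is an expansion of $\alpha$, then $\eta_\alpha=0$ if and only if $\mu_zw=0$.

We now follow Derksen \cite{De}. Let $b_1,\ldots,b_s$ be a basis of $E$ over $E^p$, and define $p^{-1}$-linear maps $\rho_i:E\to E$ by $a=\sum_ib_i\rho_i(a)^p$. For $u\in E^d$ put $\kappa_{i,r}(u)=\rho_i(M_ru)$. Then
$$\mu_{rz}u=\sum_ib_i\big(\mu_z\,\kappa_{i,r}(u)\big)^p.$$
Consequently
\begin{equation}\label{derksen}
\mu_{rz}u=0\quad\Longleftrightarrow\quad\mu_z\,\kappa_{i,r}(u)=0\ \text{ for all }i.
\end{equation}
Applying Lemma \ref{contraction} twice with $k=\F_p$, we find finite sets $N_1\subset N_2\subset E^d$, both stable under all the $\kappa_{i,r}$, with $w\in N_1$ and $JN_1\subset N_2$.

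Consider the automaton whose states are the subsets $T$ of $N_2$, with initial state $\{w\}$. A digit $r$ sends $T$ to $\bigcup_i\kappa_{i,r}(T)$. The radix point, which is always met in a state $T\subset N_1$, sends $T$ to $JT$. By \eqref{derksen} the following holds at each step: if $T$ is the current state and $z$ is the part of the expansion of $\alpha$ that remains to be read, then $\eta_\alpha=0$ if and only if $\mu_z$ vanishes on $T$. So, on reading the last letter $\e$, the automaton only has to report whether $\lambda_\e$ vanishes on $T$. Hence $\Supp(\eta)$ is $p$-automatic.
\end{proof}

\begin{example}
The root of \eqref{ex_intro} for the lexicographic order has support
$$\{(-p^{-j},\,kp^{-j})\mid j\geq1,\ k\geq0\}.$$
Its closure in $\R^2$ contains the half-line $\{0\}\times\R_{\geq0}$. It is nevertheless easy to recognize. The first coordinate must be $-p^{-j}$, whose digits are $p-1$ in the positions $\geq-j$ and $0$ in the others. The second coordinate must be non-negative, with no nonzero digit in a position $<-j$.
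\end{example}

\begin{remark}
No statement like Theorem \ref{supports} holds over $\Kx$, since every subset of $\Z_{\geq0}^n$ is the support of a power series. In that case the description of the algebraic series is the one given by Theorems \ref{closure} and \ref{criterion}.
\end{remark}

\end{document}
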